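# On Key Agreement in Algebrized Worlds

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that algebrizing techniques cannot derive public-key cryptography from one-way functions. Impagliazzo and Rudich [IR89] proved this for relativizing techniques, which do not include arithmetization. We obtain the separation in two frameworks that do include it:

1. *Algebrization* [AW09]. There is an oracle that computes its own low-degree extension over every finite field, and relative to which exponentially hard one-way permutations exist but key agreement does not.
2. *Affine relativization* [AB18]. There is a multilinear oracle over the fields of characteristic two relative to which one-way functions exist but key agreement does not.

Both results cover protocols with polynomially many rounds and imperfect correctness.

We start from the method that Ben-Sasson et al. [BCF+16] developed for perfect zero knowledge: mask with a random low-degree polynomial, and describe every local view exactly through its linear constraints. This preserves one-wayness. But it also defeats the classical analysis of key agreement, because the eavesdropper's own queries can now make the honest parties dependent. Our main tool is a *splicing lemma* for Reed–Muller constraints. It lets the eavesdropper ask any query without creating dependence, provided that she also asks its splices with a small set of points chosen beforehand.

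**Keywords:** key agreement, algebrization, black-box separations, Reed–Muller codes, constraint detection

## 1 Introduction

We study which proof techniques could base key agreement on one-way functions. We rule out those that combine black-box arguments with arithmetization over finite fields.

### 1.1 Barriers to public-key cryptography

**Minicrypt.** Key agreement lets two parties establish a secret over a public channel. Whether one-way functions suffice for it is a central question in cryptography. Impagliazzo [Imp95] gave the name *Minicrypt* to the world in which one-way functions exist but key agreement does not.

**Relativization.** Impagliazzo and Rudich [IR89] showed that Minicrypt holds relative to a random permutation and a PSPACE-complete oracle. So no relativizing proof, and in particular no fully black-box reduction [RTV04], can exclude it.

**Algebrization.** Relativization misses an important technique. *Arithmetization* extends a Boolean computation to a low-degree polynomial and evaluates it outside the Boolean cube. It proves non-relativizing theorems such as IP = PSPACE [LFKN92, Sha92]. Aaronson and Wigderson [AW09] model it by supplying, with an oracle $O$, a low-degree extension $\tilde O$ over every finite field. Aydınlıoğlu and Bach [AB18] give a variant in which all machines access one multilinear extension in characteristic two.

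### 1.2 What about arithmetizing a one-way function?

Anyone who holds a circuit for a one-way function can arithmetize it, and [IR89] says nothing about protocols that do so. Algebrization barriers are known for many questions in complexity theory (see Appendix A). To our knowledge, the corresponding question for Minicrypt has remained open:

> *Does the Impagliazzo–Rudich separation survive when the parties can query a low-degree extension of the oracle?*

The attacks of [IR89, BM17] learn the queries that Alice and Bob have in common. With a polynomial oracle, the parties can share a value without sharing a query. For instance, each can interpolate a line, and the two lines may cross. The eavesdropper must therefore control intersections of *subspaces*, and these behave differently from intersections of sets.

### 1.3 Results

#### 1.3.1 Minicrypt in algebrized worlds

**(1) Algebrization.** We answer the question affirmatively.

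**Theorem 1.1** (informal statement of Thm. 7.1). *There is an oracle $O$, with an extension $\tilde O$ of individual degree at most $4$ over all finite fields, such that $\tilde O$ is computable in polynomial time from $O$. Relative to $O$, there is a permutation that is one-way against circuits of exponential size, and there is no secure key agreement.*

The framework of [AW09] gives $\tilde O$ to some machines and only $O$ to others. Since $O$ computes $\tilde O$, the theorem holds under every such convention. It also excludes public-key encryption, trapdoor permutations and oblivious transfer, each of which implies key agreement by a relativizing reduction (see [GKM+00]).

**(2) Affine relativization.** In characteristic two, the extension can be multilinear.

**Theorem 1.2** (informal statement of Thm. 8.1). *There is an affine oracle relative to which one-way functions exist and there is no secure key agreement.*

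We do not treat extensions over the integers, or multilinear extensions in all characteristics at once.

#### 1.3.2 Eavesdropping on polynomial oracles

Both theorems rest on an information-theoretic attack.

**Theorem 1.3** (informal statement of Thm. 6.1). *Suppose that Alice and Bob make polynomially many queries to a random oracle and its random low-degree extension, and agree with probability $p$. Then an eavesdropper finds Bob's key with probability at least $p-\varepsilon$, using a number of queries that is polynomial in the security parameter and $1/\varepsilon$.*

Our polynomial is larger than the quadratic bound known for plain random oracles [BM17], and we have not optimized it.

## 2 Techniques

We explain how masking preserves hardness (Section 2.1), why it obstructs the known attack (Section 2.2), and how splicing removes the obstruction (Section 2.3).

### 2.1 From masking to one-wayness

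The zero knowledge sumcheck of [BCF+16] hides a polynomial by adding a random one. Its simulator never writes down the mask. The values of a random codeword on a small set are uniform subject to the constraints supported on that set, so it suffices to find those constraints.

We mask an oracle in the same way: $\tilde O$ is the multilinear extension of $O$ plus a random polynomial that vanishes on the cube. Then $t$ values of $\tilde O$ involve only $t$ values of $O$ [AW09, CCG+23], so a random permutation stays one-way. We also write $\tilde O$ back into $O$ on longer strings, as in Fortnow's self-encoding oracles [For94].

### 2.2 Why the classical attack does not carry over

Constraints also tell us when two views are independent. Let $U$, $V$ and $\mathcal E$ be the spans of the evaluation functionals queried by Alice, Bob and Eve. For a uniformly random polynomial, Alice's and Bob's answers are independent given Eve's exactly when

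$$(U+\mathcal E)\cap(V+\mathcal E)=\mathcal E. \tag{1}$$

For a plain random oracle, (1) says that Eve has asked every common query, and further queries cannot spoil this. For polynomials they can. Take six points on a line along which the degree is $4$, and give two to each party. Alice's and Bob's answers are independent at first. Given Eve's answers, they satisfy a linear equation.

This creates a circularity. Eve can restore (1) if the private views are nearly independent. But to make them nearly independent she must query adaptively, which may destroy (1) again.

### 2.3 Guards, probes and splices

The constraint detector of [BCF+16], following Raz and Shpilka [RS05], handles one variable at a time. We use the same decomposition.

Eve keeps a set of *guards* and a set of *probes*. She chooses guards while the views are still nearly independent, so that the analogue of (1) holds for the *prefixes* of the parties' queries, at every prefix length. Later she chooses probes adaptively. For every guard $g$, probe $p$ and position $i$, she learns the polynomial on the line of *splices*

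$$(g_1,\dots,g_{i-1},\ \ast\ ,p_{i+1},\dots,p_m).$$

We prove that (1) then holds *for every choice of probes*. This breaks the circularity. Eve never splices two splices together, so her cost stays polynomial over polynomially many rounds.

### 2.4 Roadmap

Section 3 fixes definitions. The remaining sections are as follows.

| Section | Statement | Content |
|---|---|---|
| §4 | Lemmas 4.4, 4.7 | local views and independence for masked oracles |
| §5 | Lemmas 5.1, 5.4, 5.5 | splicing and guards |
| §6 | Theorem 1.3/6.1 | the eavesdropper |
| §7 | Theorem 1.1/7.1 | the algebrization barrier |
| §8 | Theorem 1.2/8.1 | the affine barrier |

## 3 Definitions

### 3.1 Basic notation

**Fields.** We represent each finite field by the lexicographically first irreducible polynomial of the appropriate degree. This can be found in polynomial space.

**Evaluation functionals.** Fix a field $\mathbb F$. Let $W$ be the span of the functionals that evaluate a univariate polynomial of degree at most $4$ at an element of $\mathbb F$. Fix $K\subseteq\mathbb F$ with $0,1\in K$ and $|K|=\min(|\mathbb F|,5)$. The evaluations at $K$ form a basis of $W$.

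On polynomials of individual degree at most $4$, evaluation at $x\in\mathbb F^i$ is the tensor $\mathrm{ev}_x=\mathrm{ev}_{x_1}\otimes\cdots\otimes\mathrm{ev}_{x_i}\in W^{\otimes i}$. For $Q\subseteq\mathbb F^i$ we write $\langle Q\rangle$ for the span of $\{\mathrm{ev}_x\}_{x\in Q}$. Note that $\langle Q\times Q'\rangle=\langle Q\rangle\otimes\langle Q'\rangle$. We write $x_{\le j}$ and $x_{>j}$ for prefixes and suffixes, and extend this notation to sets.

**Constraints.** We use the following result to compute with these spans.

**Theorem 3.1** ([BCF+16, Section 4.2], building on [RS05, BW04]). *Given $\mathbb F$, $m$, $d\le|\mathbb F|$ and $Q\subseteq\mathbb F^m$, one can compute in deterministic time $\mathrm{poly}(\log|\mathbb F|+m+d+|Q|)$ a basis for the linear relations that all polynomials of individual degree less than $d$ satisfy on $Q$.*

We use $d=5$. If $|\mathbb F|<5$ we pass to an extension field, which changes neither ranks nor the solvability of linear systems.

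### 3.2 Extensions of oracles

Let $O\colon\{0,1\}^*\to\{0,1\}$. An *extension* of $O$ [AW09] consists of a polynomial $\tilde O_{m,\mathbb F}$ for each $m$ and each finite field $\mathbb F$. Each polynomial agrees with $O$ on $\{0,1\}^m$, and a single constant bounds all individual degrees.

Let $\hat O_m$ be the multilinear polynomial over $\mathbb F_2$ that agrees with $O$ on $\{0,1\}^m$. The *affine extension* of $O$ returns any requested bit of $\hat O_m(x)$, for any $m$, $k$ and $x\in\mathbb F_{2^k}^m$. An *affine oracle* is the affine extension of some oracle [AB18].

### 3.3 Key agreement

A *protocol* is a pair of probabilistic polynomial-time oracle machines, Alice and Bob. They interact on input $1^n$ and output keys $\kappa_A$ and $\kappa_B$.

**Definition 3.2.** Key agreement *fails* relative to an oracle if every protocol has a polynomial-time oracle machine Eve with the following property. For all large $n$, if $\Pr[\kappa_A\ne\kappa_B]\le n^{-3}$, then Eve computes $\kappa_B$ from the transcript with probability at least $1-1/n$.

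This excludes even protocols that are correct and secure for only infinitely many $n$.

## 4 Local views of a masked oracle

We construct the oracle, compute the distribution of its local views, and give a criterion for two views to be independent.

### 4.1 The oracle

The oracle stores values in *cells* of two kinds.

- A *base cell* is a string $x\in\{0,1\}^n$, and it holds a value in $\{0,1\}^n$.
- A *layer* is a pair $\lambda=(m,\mathbb F)$ with $m\ge2$ even. Its cells are the points of $\mathbb F^m$, and they hold values in $\mathbb F$.

Cells are encoded so that all cells of a layer have the same length, which is at least $m$. For a set $Q$ of cells, $Q_\lambda$ denotes its points in layer $\lambda$. All sets of cells below are finite.

**Construction 4.1.** Given an assignment $\beta$ to the base cells, we extend it to a random assignment $\omega$ to all cells, and define $O$ and $\tilde O$. For $m=0,1,2,\dots$ do the following.

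1. For $z\in\{0,1\}^m$:
   - if $z=yy$ with $y=0\varphi$, set $O(z)=\mathrm{TQBF}(\varphi)$;
   - if $z=yy$ where $y$ is $1$ followed by an encoding of a cell $c$ and a bit position $j$, let $O(z)$ be the $j$-th bit of $\omega(c)$, and call $c$ the *source* of $z$;
   - otherwise set $O(z)=0$.
2. For each layer $\lambda=(m,\mathbb F)$, independently choose $\tilde O_\lambda$ uniformly among the polynomials of individual degree at most $4$ that agree with $O$ on $\{0,1\}^m$. Its evaluations are the values of $\omega$ on $\lambda$. If $m$ is zero or odd, set $\tilde O_{m,\mathbb F}=0$.

The source of $z$ is shorter than $z$. It is therefore a base cell or lies in a layer with fewer variables, so the construction is well founded. A query to $O$ reads at most one cell, and any cell can be read with polynomially many queries to $O$. The doubling $z=yy$ is used only in the size bound of Lemma 5.4.

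### 4.2 Closed sets

The *shadow* $\mathrm{Sh}(S)$ of $S\subseteq\mathbb F^i$ is the set of $z\in\{0,1\}^i$ such that every multilinear polynomial that vanishes on $S$ also vanishes at $z$. It is monotone in $S$, contains the Boolean points of $S$, and satisfies $\mathrm{Sh}(S\cup\mathrm{Sh}(S))=\mathrm{Sh}(S)$. Moreover,

$$|\mathrm{Sh}(S)|\le|S|.$$

Indeed, on multilinear polynomials, the evaluations at $\mathrm{Sh}(S)$ are linearly independent and lie in the span of the evaluations at $S$.

**Definition 4.2.** A set $Q$ of cells is *closed* if, for every layer $\lambda$, it contains $\mathrm{Sh}(Q_\lambda)$ and the source of every Boolean point of $Q_\lambda$ that has one.

**Lemma 4.3.** *Every set $Q$ has a smallest closed superset $\mathrm{cl}(Q)$, and it contains at most $|Q|$ base cells. If the cells of $Q$ have length at most $L$, then so do those of $\mathrm{cl}(Q)$, and $|\mathrm{cl}(Q)|\le(2L+1)|Q|$.*

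*Proof.* Put a token on each cell of $Q$, and visit the layers in order of decreasing $m$. If a layer holds $t$ tokens, add the shadow of their points, which has size at most $t$. Then add the sources of these shadow points, and replace the $t$ tokens by one token on each source.

Every addition is forced, and the resulting set is closed. The number of tokens never grows. Hence each value of $m$ contributes at most $2|Q|$ cells, and at most $|Q|$ base cells are reached. ∎

### 4.3 Simulation and independence

Let $Q$ be a union of closed sets. An assignment $a$ to $Q$ is *valid* if, in every layer $\lambda$:

- (i) $a$ satisfies all constraints, that is, it extends to a linear map on $\langle Q_\lambda\rangle$; and
- (ii) at each Boolean point $z\in Q_\lambda$, it has the value that Construction 4.1 gives to $O(z)$ when sources are read from $a$.

The *weight* of an invalid assignment is $0$. The weight of a valid one is

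$$\mathrm{wt}(a)=\prod_{\lambda=(m,\mathbb F)}|\mathbb F|^{\,|Q_\lambda\cap\{0,1\}^m|-\dim\langle Q_\lambda\rangle}.$$

**Lemma 4.4.** *Fix $\beta$, and let $Q$ be a union of at most three closed sets. If $a$ agrees with $\beta$ on the base cells of $Q$, then $\Pr[\omega|_Q=a]=\mathrm{wt}(a)$.*

*Proof.* Write $Q=Q^1\cup Q^2\cup Q^3$ with each $Q^i$ closed. Fix a layer $\lambda$, and let $Z=Q_\lambda\cap\{0,1\}^m$. We first show that

$$\langle Q_\lambda\rangle\cap\langle\{0,1\}^m\rangle=\langle Z\rangle. \tag{2}$$

The argument is a three-set version of one in [AW09]. Suppose that $b=\sum_{z\in\{0,1\}^m}b_z\mathrm{ev}_z$ lies in $\langle Q_\lambda\rangle$, and let $z\notin Z$ be Boolean. Since $Q^i$ is closed, some multilinear $p_i$ vanishes on $Q^i_\lambda$ and has $p_i(z)=1$. Multiply $p_1p_2p_3$ by the multilinear indicator of $z$. The product $p$ has individual degree at most $4$. It equals $1$ at $z$, and vanishes on $Q_\lambda$ and on the rest of the cube. Thus $b_z=b(p)=0$, which proves (2).

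Now reveal the layers in order of increasing $m$. Condition on the layers with fewer than $m$ variables, and suppose that they agree with $a$. This determines $O$ on $\{0,1\}^m$. Since $Q$ contains the sources of $Z$, the values of $O$ on $Z$ are the ones required by (ii).

The polynomial $\tilde O_\lambda$ is uniform subject to its values on the cube. By (2), its restriction to $\langle Q_\lambda\rangle$ is uniform among the linear maps with the given values on $Z$. There are $|\mathbb F|^{\dim\langle Q_\lambda\rangle-|Z|}$ such maps. One of them yields $a$ exactly when (i) and (ii) hold in $\lambda$. Layers with the same $m$ are conditionally independent, so multiplying over layers gives the formula. ∎

**Corollary 4.5.** *An adaptive algorithm that queries $t$ cells of $\omega$ can be simulated perfectly with at most $t$ queries to $\beta$.*

*Proof.* The simulator keeps an assignment $a$ to the closure of the queries so far. On a new query, it reads from $\beta$ the new base cells in the closure. It then picks an extension $a'$ that agrees with them, with probability $\mathrm{wt}(a')/\mathrm{wt}(a)$. This is the correct conditional distribution by Lemma 4.4, and Lemma 4.3 bounds the number of base cells. ∎

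**Definition 4.6.** A set $E$ *separates* $Q$ and $Q'$ if it contains their common base cells and, in every layer $\lambda$,

$$\langle Q_\lambda\cup E_\lambda\rangle\cap\langle Q'_\lambda\cup E_\lambda\rangle=\langle E_\lambda\rangle.$$

**Lemma 4.7.** *Suppose that the base cells hold independent values. If $Q,Q',E$ are closed and $E$ separates $Q$ and $Q'$, then $\omega|_Q$ and $\omega|_{Q'}$ are independent given $\omega|_E$.*

*Proof.* Let $S=Q\cup E$ and $S'=Q'\cup E$. Let $a$ and $a'$ be assignments to $S$ and $S'$ with the same restriction $e$ to $E$. Identify an assignment with the event that $\omega$ agrees with it. We must show that

$$\Pr[a\wedge a']\Pr[e]=\Pr[a]\Pr[a'].$$

Both sides vanish unless $a$ and $a'$ are valid, so assume that they are.

In each layer, their linear maps agree on $\langle S_\lambda\rangle\cap\langle S'_\lambda\rangle=\langle E_\lambda\rangle$, and so have a common linear extension. In particular, $a$ and $a'$ agree on $S_\lambda\cap S'_\lambda$. They also agree on common base cells, which lie in $E$. Thus $a\cup a'$ is a valid assignment.

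Separation gives

$$\dim\langle S_\lambda\cup S'_\lambda\rangle+\dim\langle E_\lambda\rangle=\dim\langle S_\lambda\rangle+\dim\langle S'_\lambda\rangle.$$

A Boolean point $z\in S_\lambda\cap S'_\lambda$ has $\mathrm{ev}_z\in\langle E_\lambda\rangle$, so $z\in\mathrm{Sh}(E_\lambda)\subseteq E_\lambda$. The numbers of Boolean points therefore satisfy the same identity. Hence $\mathrm{wt}(a\cup a')\,\mathrm{wt}(e)=\mathrm{wt}(a)\,\mathrm{wt}(a')$. The probabilities of the base values factor in the same way, and Lemma 4.4 completes the proof. ∎

## 5 Splicing

We construct sets that separate Alice's and Bob's queries and continue to do so when Eve adds arbitrary probes.

### 5.1 The splicing lemma

In this subsection $W$ is any finite-dimensional vector space.

**Lemma 5.1** (main). *For $0\le i<m$, let $\mathcal G_i,\mathcal P_i\subseteq W^{\otimes i}$ be subspaces. Assume that $\mathcal G_0$ and $\mathcal P_0$ are the ground field, and that $\mathcal G_i\subseteq\mathcal G_{i-1}\otimes W$ and $\mathcal P_i\subseteq W\otimes\mathcal P_{i-1}$ for $i\ge1$. Define*

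$$\mathcal E=\sum_{i=1}^m\mathcal G_{i-1}\otimes W\otimes\mathcal P_{m-i}.$$

*Let $U,V\subseteq W^{\otimes m}$ be subspaces. Suppose that for each $0<j<m$ there are subspaces $U_j,V_j\subseteq W^{\otimes j}$ with*

$$U\subseteq U_j\otimes W^{\otimes(m-j)},\qquad V\subseteq V_j\otimes W^{\otimes(m-j)},\qquad(U_j+\mathcal G_j)\cap(V_j+\mathcal G_j)=\mathcal G_j.$$

*Then $(U+\mathcal E)\cap(V+\mathcal E)=\mathcal E$.*

The hypothesis on $U$ and $V$ does not involve the spaces $\mathcal P_i$. This is what allows Eve to choose her probes freely.

*Proof.* For $0<j<m$, consider the quotient map

$$\phi_j\colon W^{\otimes m}\to(W^{\otimes j}/\mathcal G_j)\otimes(W^{\otimes(m-j)}/\mathcal P_{m-j}).$$

Its kernel is $N_j=\mathcal G_j\otimes W^{\otimes(m-j)}+W^{\otimes j}\otimes\mathcal P_{m-j}$. We claim that $\mathcal E=\bigcap_{0<j<m}N_j$.

By the nesting conditions, the $i$-th summand of $\mathcal E$ lies in $\mathcal G_j\otimes W^{\otimes(m-j)}$ if $i>j$, and in $W^{\otimes j}\otimes\mathcal P_{m-j}$ if $i\le j$. So $\mathcal E\subseteq N_j$ for every $j$.

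Conversely, let $e$ lie in every $N_j$. We show by induction on $j=0,\dots,m-1$ that $e$ is congruent modulo $\mathcal E$ to some $e_j\in\mathcal G_j\otimes W^{\otimes(m-j)}$. Take $e_0=e$. For the inductive step put $Y=\mathcal G_{j-1}\otimes W$. The vector $e_{j-1}$ lies in $Y\otimes W^{\otimes(m-j)}$, and it lies in $N_j$ because $\mathcal E\subseteq N_j$. Since $\mathcal G_j\subseteq Y$, the modular law gives

$$(Y\otimes W^{\otimes(m-j)})\cap N_j=\mathcal G_j\otimes W^{\otimes(m-j)}+Y\otimes\mathcal P_{m-j}.$$

The last term is the $j$-th summand of $\mathcal E$, so $e_j$ exists. Finally, $e_{m-1}$ lies in the $m$-th summand of $\mathcal E$. This proves the claim.

Now suppose that $u\in U$, $v\in V$ and $u-v\in\mathcal E$. Then $\phi_j(u)=\phi_j(v)$ for each $j$. The images of $U_j$ and $V_j$ in $W^{\otimes j}/\mathcal G_j$ intersect trivially, and tensoring both with a fixed space preserves this. Hence $\phi_j(u)=0$ for every $j$. By the claim, $u\in\mathcal E$. ∎

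### 5.2 The eavesdropper's query set

**Construction 5.2.** Let $G$ (the guards) and $P$ (the probes) be sets of cells. We define a set $E=E(G,P)$. Start with $P^+=P$, and visit the layers $\lambda=(m,\mathbb F)$ in order of decreasing $m$.

1. Let $\mathsf{Pre}_0$ and $\mathsf{Suf}_0$ consist of the empty tuple. For $0<i<m$, let $\mathsf{Pre}_i$ be the set of length-$i$ prefixes of $G_\lambda$ together with its shadow. Let $\mathsf{Suf}_i$ be the set of length-$i$ suffixes of $P^+_\lambda$ together with its shadow.
2. Set $E_\lambda=P^+_\lambda\cup\bigcup_{i=1}^m\mathsf{Pre}_{i-1}\times K\times\mathsf{Suf}_{m-i}$.
3. Add to $P^+$ the sources of the Boolean points of $E_\lambda$.

At the end, the base cells of $E$ are those of $G\cup P^+$.

The sets $\mathsf{Pre}_i$ depend only on $G$, so the following notion does not involve $P$.

**Definition 5.3.** The set $G$ *guards* $Q$ and $Q'$ if it contains their common base cells and, for every layer $\lambda$ and $0<j<m$,

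$$\langle(Q_\lambda)_{\le j}\cup\mathsf{Pre}_j\rangle\cap\langle(Q'_\lambda)_{\le j}\cup\mathsf{Pre}_j\rangle=\langle\mathsf{Pre}_j\rangle.$$

**Lemma 5.4.** *The set $E=E(G,P)$ contains $P$ and is monotone in $G$ and $P$. Moreover:*

1. *$E$ is closed.*
2. *If $G$ guards $Q$ and $Q'$, then $E$ separates $Q$ and $Q'$.*
3. *If the cells of $G\cup P$ have length at most $L$, then so do those of $E$, and $|E|\le22L^2(|G|+|P|)^2$.*

*Proof.* The first sentence follows directly from the construction. Fix a layer $\lambda$.

Deleting the last coordinate maps $\mathsf{Pre}_i$ into $\mathsf{Pre}_{i-1}$. For a shadow point, this holds because a multilinear polynomial in the first $i-1$ variables is also one in the first $i$ variables. Likewise, deleting the first coordinate maps $\mathsf{Suf}_i$ into $\mathsf{Suf}_{i-1}$. Consequently,

$$x_{\le j}\in\mathsf{Pre}_j\ \text{ or }\ x_{>j}\in\mathsf{Suf}_{m-j}\qquad\text{for all }x\in E_\lambda\text{ and }0<j<m. \tag{3}$$

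**Closedness.** Step 3 puts all required sources into $E$, so it remains to check shadows. Let $z\notin E_\lambda$ be Boolean, and let $i\ge1$ be least such that $z_{>i}\in\mathsf{Suf}_{m-i}$. Put $j=i-1$. Then $z_{\le j}\notin\mathsf{Pre}_j$, since otherwise $z\in E_\lambda$. In particular $j\ge1$, and minimality gives $z_{>j}\notin\mathsf{Suf}_{m-j}$.

The sets $\mathsf{Pre}_j$ and $\mathsf{Suf}_{m-j}$ contain their shadows. So there are multilinear polynomials $f(X_{\le j})$ and $g(X_{>j})$ that vanish on these two sets respectively and are nonzero at $z$. Their product is multilinear, and it vanishes on $E_\lambda$ by (3). Thus $z\notin\mathrm{Sh}(E_\lambda)$.

**Separation.** Apply Lemma 5.1 with $\mathcal G_i=\langle\mathsf{Pre}_i\rangle$ and $\mathcal P_i=\langle\mathsf{Suf}_i\rangle$. Take $U=\langle Q_\lambda\rangle$ and $U_j=\langle(Q_\lambda)_{\le j}\rangle$, and define $V$ and $V_j$ from $Q'$ in the same way. We have $\langle E_\lambda\rangle=\mathcal E$, because $\langle K\rangle=W$ and $\langle P^+_\lambda\rangle\subseteq W\otimes\mathcal P_{m-1}$. The common base cells lie in $G$, and hence in $E$.

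**Size.** Let $t_\lambda=|G_\lambda|+|P^+_\lambda|$. If $t_\lambda=0$, then $E_\lambda$ is empty because $m\ge2$. Otherwise

$$|E_\lambda|\le t_\lambda+5m(2t_\lambda)^2\le21m\,t_\lambda^2.$$

A point that has a source is of the form $yy$. If it lies in $E_\lambda$, then by (3) the string $y$ is a Boolean element of $\mathsf{Pre}_{m/2}$ or $\mathsf{Suf}_{m/2}$. These elements form two shadows, of total size at most $t_\lambda$. So Step 3 adds at most $t_\lambda$ cells.

The token argument of Lemma 4.3 now applies with $N=|G|+|P|$ tokens. For each $m$, the numbers $t_\lambda$ of the layers with $m$ variables sum to at most $N$. There are also at most $N$ base cells. Hence $|E|\le21L^2N^2+N$. Splices stay in their layer and sources are shorter, so no cell is longer than $L$. ∎

### 5.3 Finding guards

**Lemma 5.5.** *Let $Q$ and $Q'$ be independent random sets, each with at most $q$ cells of length at most $L$. For every set $G$ and integer $k\ge1$, one can add to $G$ a fixed set of at most $kq$ such cells so that the result guards $Q$ and $Q'$ with probability at least $1-qL/k$.*

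*Proof.* Let $\rho(Q\mid G)$ be the number of base cells of $Q$ outside $G$, plus

$$\sum_\lambda\ \sum_{0<j<m}\Big(\dim\langle(Q_\lambda)_{\le j}\cup\mathsf{Pre}_j\rangle-\dim\langle\mathsf{Pre}_j\rangle\Big).$$

This integer lies in $[0,qL]$, and each of its terms is nonincreasing in $G$. If $G$ does not guard $Q$ and $Q'$, then adding $Q'$ to $G$ strictly decreases some term.

Draw independent copies $Q'_1,\dots,Q'_k$ of $Q'$, and let $G^{(i)}=G\cup Q'_1\cup\dots\cup Q'_i$. For at most $qL$ indices $i<k$ does $G^{(i)}$ fail to guard $Q$ and $Q'_{i+1}$. So some index $i$ has failure probability at most $qL/k$. The pair $(Q,Q'_{i+1})$ is distributed as $(Q,Q')$ and is independent of $G^{(i)}$. Fixing the best value of $G^{(i)}$ proves the lemma. ∎

## 6 An eavesdropper for masked oracles

Following [IR89], a protocol is in *normal form* if the parties alternate for $T$ rounds, and in each round the speaker queries at most one cell and then sends a message. We let $L$ bound the lengths of cells, messages and random tapes. Adding empty messages on a fixed schedule puts any protocol into this form, with $T$ and $L$ polynomial in $n$.

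**Theorem 6.1** (formal statement of 1.3). *Suppose that the base cells hold independent values. For every protocol in normal form and $\varepsilon\in(0,1)$, there is a deterministic eavesdropper that queries $\mathrm{poly}(T,L,1/\varepsilon)$ cells and outputs $\kappa_E$ with*

$$\Pr[\kappa_E\ne\kappa_B]\le\Pr[\kappa_A\ne\kappa_B]+\varepsilon.$$

*The probabilities are over $\omega$ and the parties' coins. The polynomial does not depend on the distribution of the base cells.*

We first recall a combinatorial lemma (Section 6.1). We then give the attack (Section 6.2) and show that it runs in polynomial space (Section 6.3).

### 6.1 A density lemma

The following is a weighted form of the graph argument of Barak and Mahmoody [BM17].

**Lemma 6.2.** *Let $w$ and $w'$ be distributions with full support on finite sets $\mathcal A$ and $\mathcal B$. Let $\nu$ be $w\times w'$ conditioned on a nonempty set $R\subseteq\mathcal A\times\mathcal B$. Suppose that for all $u_0\in\mathcal A$ and $v_0\in\mathcal B$,*

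$$\Pr_{(u,v)\sim\nu}[(u,v_0)\notin R]\le\gamma\qquad\text{and}\qquad\Pr_{(u,v)\sim\nu}[(u_0,v)\notin R]\le\gamma.$$

*Then $\nu$ is within statistical distance $2\gamma$ of $w\times w'$.*

*Proof.* We may assume $\gamma\le1/2$. View $R$ as a bipartite graph. Let $d(\cdot)$ be the weight of a vertex's neighborhood, and let $\sigma=(w\times w')(R)$. The marginal probability of $u$ under $\nu$ is $w(u)d(u)/\sigma$.

For every $v$ we have $d(v)\ge\sum_{u:(u,v)\in R}w(u)d(u)\ge(1-\gamma)\sigma$. By symmetry, $d(u)\ge(1-\gamma)\sigma$ for every $u$. Therefore

$$\gamma\ge\sum_{u:(u,v)\notin R}w(u)d(u)/\sigma\ge(1-\gamma)(1-d(v)).$$

Averaging over $v\sim w'$ gives $1-\sigma\le2\gamma$, and $1-\sigma$ is the distance in question. ∎

### 6.2 Proof of Theorem 6.1

Let $Q_A$ and $Q_B$ be the closures of the parties' queries so far. A party's *private view* consists of its coins and the values of $\omega$ on its closed set. The *posterior* is the joint distribution of the two private views, given the transcript so far and Eve's answers so far. Set

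$$q=(2L+1)T,\qquad\eta=\frac{\varepsilon}{8T},\qquad k=\lceil qL/\eta\rceil,\qquad\theta=\eta^2/2.$$

By Lemma 4.3, $|Q_A|,|Q_B|\le q$.

Let $E$ denote Eve's current query set. A set $S$ of at most $q$ cells of length at most $L$ is *heavy* if, for some $X\in\{A,B\}$, the posterior probability that $E$ does not separate $S$ and $Q_X$ exceeds $\theta$.

> **Construction 6.3.** Eve starts with $G=P=\emptyset$. She processes rounds $t=1,\dots,T$ as follows, breaking ties lexicographically.
>
> 1. *Guard.* Before reading message $t$, add to $G$ at most $kq$ cells of length at most $L$. Choose them to maximize the posterior probability that $G$ guards the sets $Q_A$ and $Q_B$ as they will be after round $t$.
> 2. Read message $t$, and query $E=E(G,P)$.
> 3. *Probe.* While there is a heavy set, add one to $P$ and query the new set $E=E(G,P)$.
>
> At the end she outputs the most likely value of $\kappa_B$.

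Step 1 is well defined because the query of round $t$ is determined by the speaker's private view and the transcript after round $t-1$.

Let $\delta_t$ be the expected statistical distance from the posterior after round $t$ to the nearest product distribution. Here product distributions range over private views that are consistent with the transcript. Clearly $\delta_0=0$.

**Claim 6.4.** $\delta_t\le\delta_{t-1}+2\eta$.

*Proof.* Fix Eve's view after round $t-1$. Under the nearest product distribution, the sets $Q_A$ and $Q_B$ of round $t$ are independent. So Lemma 5.5 provides guards that fail with probability at most $\eta$ under that distribution. Eve's choice in Step 1 is optimal for the posterior. Averaging over her view, her guards fail with probability at most $\delta_{t-1}+\eta$. When they do not fail, Lemma 5.4 shows that her final set $E$ of round $t$ separates $Q_A$ and $Q_B$, *whichever probes she chose*.

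Now fix her view after round $t$. It consists of a transcript $\tau$ and an assignment $e$ to $E$. Let $R$ be the set of pairs of private views whose closed sets $E$ separates, and let $b$ be the posterior probability of the complement of $R$. We have just shown that $\mathbb E[b]\le\delta_{t-1}+\eta$.

For a private view $u$ of Alice that is consistent with $\tau$, with coins $r$ and assignment $a$, put $w(u)=\Pr[r]\cdot\Pr[a\mid e]$. Define $w'(v)$ for Bob in the same way, and discard views of weight zero.

Eve is deterministic, and all her queries lie in $E$. So an execution yields $u$, $v$ and her view exactly when the coins match and $\omega$ agrees with the three assignments. By Lemma 4.7, for $(u,v)\in R$ this event has probability $\Pr[e]\,w(u)\,w'(v)$. Hence, if $b<1$, the posterior conditioned on $R$ is the normalized product $w\times w'$ conditioned on $R$.

No set is heavy at this point. In particular, the closed set of any fixed private view is not heavy. So Lemma 6.2 applies with $\gamma=\theta/(1-b)$. The distance from the posterior to a product distribution is therefore at most

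$$b+\min\Big(1-b,\ \frac{2\theta}{1-b}\Big)\le b+\sqrt{2\theta}=b+\eta.$$

The bound $b+\eta$ is trivial when $b=1$. Taking expectations proves the claim. ∎

**Success probability.** The claim gives $\delta_T\le\varepsilon/4$. Under any product distribution, $\max_\kappa\Pr[\kappa_B=\kappa]\ge\Pr[\kappa_A=\kappa_B]$. Moving from the nearest product distribution to the posterior changes each side by at most their distance. Hence

$$\Pr[\kappa_E=\kappa_B]\ge\Pr[\kappa_A=\kappa_B]-\varepsilon/2.$$

**Number of queries.** Let $r(Q\mid E)$ be the number of base cells of $Q$ outside $E$, plus $\sum_\lambda(\dim\langle Q_\lambda\cup E_\lambda\rangle-\dim\langle E_\lambda\rangle)$. Consider the potential

$$\Phi=r(Q_A\mid E)+r(Q_B\mid E).$$

It starts at $0$ and is never negative. It increases only when $Q_A$ or $Q_B$ grows, and by at most $2qL$ in total. If $E$ does not separate $S$ and $Q$, then $r(Q\mid E\cup S)<r(Q\mid E)$. So each iteration of Step 3 decreases $\Phi$ with conditional probability greater than $\theta$. The expected number of iterations over the whole attack is thus at most $2qL/\theta$.

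Eve aborts if this number exceeds $4qL/(\theta\varepsilon)$, which happens with probability at most $\varepsilon/2$. Then always $|G|\le Tkq$ and $|P|\le4q^2L/(\theta\varepsilon)$, and Lemma 5.4 bounds $|E|$ by a polynomial. ∎

### 6.3 Running the attack in polynomial space

**Lemma 6.5.** *Suppose that the protocol comes from polynomial-time machines with oracle $O$, and that $1/\varepsilon$ is polynomial in $n$. Suppose also that each base cell is either uniform or fixed by a polynomial-size table given to Eve. Then Eve runs in polynomial time with oracle $O$.*

*Proof.* Since $O$ contains TQBF, it suffices to compute Eve's next move from her view in polynomial space.

Private views and candidate guard and probe sets have polynomial length, so they can be enumerated. Shadows, separation, guarding, validity and weights reduce to rank computations, which Theorem 3.1 handles (with $d=2$ for shadows). The closed sets of two private views, together with $E$, form a union of three closed sets. So Lemma 4.4 gives the exact probability of each pair of private views jointly with Eve's view.

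It remains to add and compare exponentially many rationals of polynomial length. This takes polynomial space, because iterated integer addition and multiplication are in uniform NC. ∎

## 7 Minicrypt relative to an algebraic oracle

**Theorem 7.1** (formal statement of 1.1). *Let $\beta$ consist of independent uniformly random permutations $\pi_n$ of $\{0,1\}^n$. With probability $1$, Construction 4.1 yields an oracle $O$ and an extension $\tilde O$ such that:*

1. *$\tilde O$ and $(\pi_n)_n$ are computable in polynomial time with oracle $O$;*
2. *for all large $n$, no circuit with $O$-gates and at most $2^{n/5}$ wires inverts $\pi_n$ on a $2^{-n/5}$ fraction of inputs;*
3. *key agreement fails relative to $O$.*

Item 1 holds by construction. We prove the other two in turn.

### 7.1 One-wayness

For a plain random permutation, hardness against circuits is due to [GT00]. We use the multi-instance method (see [Imp11]), which combines well with our simulator.

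Let $N=2^n$, $s=\lfloor2^{n/5}\rfloor$, $\alpha=2^{-n/5}$ and $k=s^2$, with $n$ large. Fix a circuit $C$ with at most $s$ wires. Let $p$ be the probability, over $\omega$, that $C$ inverts at least an $\alpha$ fraction of inputs.

Choose a random set $Y\subseteq\{0,1\}^n$ of size $k$. Run $C$ on each element of $Y$, and query $\pi_n$ at each output. Since $k\le\alpha N/2$, all $k$ inversions succeed with probability at least $p(\alpha/2)^k$.

By Corollary 4.5, this experiment can be simulated with $t=k(s+1)\le N/2$ queries to $\beta$. Success requires that $k$ distinct queries to $\pi_n$ have answers in $Y$. Each new answer lies in $Y$ with conditional probability at most $2k/N$. So the success probability is at most $\binom tk(2k/N)^k\le(2et/N)^k$. Comparing the two bounds,

$$p\le\Big(\frac{4et}{\alpha N}\Big)^k\le\big(8e\cdot2^{-n/5}\big)^k\le4^{-k}.$$

There are $2^{O(s\log s)}\le2^k$ circuits. A union bound and the Borel–Cantelli lemma prove Item 2.

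### 7.2 Failure of key agreement

Theorem 6.1 holds on average over the oracle, whereas a protocol might be correct only for some oracles. It also assumes independent base cells. We deal with these two points and then fix the oracle.

**Step 1: testing correctness.** Fix a protocol, and let $\Delta_n(\omega)$ be its probability of disagreement on $\omega$. We modify the protocol as follows. Alice privately simulates $u=\lfloor n^3/2\rfloor$ independent executions. If all of them agree, she announces "go" and the parties run the original protocol with fresh coins. Otherwise she announces "stop" and both output the empty string.

For every $\omega$, the modified protocol disagrees with probability

$$\Delta_n(1-\Delta_n)^u\le\frac1{u+1}\le2n^{-3}.$$

If $\Delta_n(\omega)\le n^{-3}$, then Alice announces "go" with probability at least $1/2$.

**Step 2: from functions to permutations.** Let $t=\mathrm{poly}(n)$ bound the total number of cells queried by the modified protocol and by the eavesdropper of Theorem 6.1 with $\varepsilon=n^{-3}$. This bound does not depend on the base distribution. Put $\ell=\lceil\log_2(t^2n^3)\rceil$.

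As in [IR89], Eve first reads the tables of all $\pi_j$ with $j\le\ell$. She then runs the attack, treating these base cells as fixed and all other base cells as independent and uniform. By Lemma 6.5 she runs in polynomial time.

If the longer permutations were replaced by random functions, she would err with probability at most $3n^{-3}$. By Corollary 4.5, the whole experiment can be simulated with the tables and $t$ further queries to $\beta$. These queries distinguish the permutations from functions with advantage at most $t^2/2^\ell\le n^{-3}$. Her error probability in the real experiment is therefore at most $4n^{-3}$.

**Step 3: fixing the oracle.** To attack the original protocol, Eve puts "go" in front of its transcript. Call $\omega$ *bad for $n$* if $\Delta_n(\omega)\le n^{-3}$ and she errs on $\omega$ with probability greater than $1/n$. On a bad $\omega$, she errs against the modified protocol with probability at least $1/(2n)$. Hence

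$$\Pr[\omega\text{ is bad for }n]\le8n^{-2}.$$

By Borel–Cantelli, almost every $\omega$ is bad for only finitely many $n$. There are countably many protocols, so Item 3 follows. ∎

## 8 Minicrypt relative to an affine oracle

In characteristic two, the multilinear extension of a random Boolean function is already a uniformly random codeword over $\mathbb F_2$. No extra mask is needed.

**Theorem 8.1** (formal statement of 1.2). *Let $h$ be a uniformly random Boolean function on nonempty strings. Let $O(0\varphi)=\mathrm{TQBF}(\varphi)$ and $O(1y)=h(y)$, and let $O$ be zero elsewhere. With probability $1$, relative to the affine extension of $O$, key agreement fails and some polynomial-time function is one-way against probabilistic polynomial-time machines.*

*Proof.* We have

$$\hat O_{m+1}(x_0,x)=(1-x_0)\,\widehat{\mathrm{TQBF}}_m(x)+x_0\,\hat h_m(x),$$

and the first term is computable in polynomial space. So the oracle is equivalent to TQBF together with the polynomials $\hat h_m$.

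We now take one layer for each $m\ge1$. Its cells are the points $x\in\mathbb F_{2^k}^m$ for all $k$, and they hold the values $\hat h_m(x)$. There are no base cells, and every set counts as closed.

**Spans.** Let $W$ be the dual of the space of univariate polynomials of degree at most $1$ over $\mathbb F_2$. For $x\in\mathbb F_{2^k}^i$, let $\langle x\rangle\subseteq W^{\otimes i}$ be the $\mathbb F_2$-span of the $k$ coordinates of evaluation at $x$. Put $\langle Q\rangle=\sum_{x\in Q}\langle x\rangle$.

The $\hat h_m$ are independent uniformly random linear maps on the spaces $W^{\otimes m}$, and querying $Q$ reveals exactly their restrictions to $\langle Q\rangle$. So Lemma 4.7 holds here by linear algebra. The probability of an assignment is determined by a rank over $\mathbb F_2$, which is computable in polynomial space.

The functionals in $\langle x\rangle$ are the maps $f\mapsto\mathrm{Tr}(\gamma f(x))$ for $\gamma\in\mathbb F_{2^k}$. Hence, over the algebraic closure, $\langle x\rangle$ is spanned by the evaluations at the Frobenius conjugates of $x$. This has two consequences.

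- We have $\langle x\rangle\subseteq\langle x_{\le j}\rangle\otimes\langle x_{>j}\rangle$ for every $j$.
- Let $g$ be a tuple over $\mathbb F_{2^k}$ and $p$ a tuple over $\mathbb F_{2^{k'}}$. Then $\langle g\rangle\otimes W\otimes\langle p\rangle$ is the span of the at most $2kk'$ points $(g',b,p')$ over $\mathbb F_{2^{kk'}}$, where $b\in\{0,1\}$ and $g',p'$ range over the conjugates of $g,p$.

**Key agreement.** Let $\mathsf{Pre}_i$ and $\mathsf{Suf}_i$ be the prefixes of the guards and the suffixes of the probes, without shadows. As before, $\mathsf{Pre}_0$ and $\mathsf{Suf}_0$ consist of the empty tuple. Let $E(G,P)$ consist of $P$ and, in each layer, the points $(g',b,p')$ for all $i$, all $g\in\mathsf{Pre}_{i-1}$ and all $p\in\mathsf{Suf}_{m-i}$.

This set is monotone, and has polynomially many cells of polynomial length. By the two consequences above, Lemma 5.1 applies, and the span of $E(G,P)$ in each layer is $\mathcal E$. So guarding again implies separation.

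A cell of length at most $L$ has $mk\le L$. It therefore contributes at most $L$ to each of the potentials $\rho$ and $r$, and Lemma 5.5 is unchanged. These are all the properties that Section 6 uses. Steps 1 and 3 of Section 7.2 then show that key agreement fails; Step 2 is not needed.

**One-wayness.** Define $F_n\colon\{0,1\}^n\to\{0,1\}^n$ by $F_n(x)_j=h(x\|j)$, with $j$ written in $n$ bits. Fix an inverter, and assume that it ends by evaluating $F_n$ at its output. It reads $t=\mathrm{poly}(n)$ linear functionals of $h$ over $\mathbb F_2$, one at a time.

Let $D_x$ be the span of the $n$ functionals that give $F_n(x)$. Call $x$ *touched* once the span of the functionals read meets $D_x$ nontrivially. The spaces $D_x$ are linearly independent, so at most $t$ inputs are ever touched.

First give the inverter a uniform challenge $y$ that is independent of $h$. Whether the next functional touches $x$ for the first time is determined by the inverter's view. Given a view in which $x$ is untouched, $F_n(x)$ is uniform. So the expected number of touched preimages of $y$ is at most $t2^{-n}$, and this bounds the success probability.

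In the real experiment, $y$ is the image of a random input. Relative to the independent experiment, the pair $(h,y)$ has density $Z=|F_n^{-1}(y)|$, and $\mathbb E[Z^2]\le2$. By Cauchy–Schwarz, the real success probability is at most $\sqrt{2t\,2^{-n}}$. By Markov's inequality and Borel–Cantelli, for almost every $h$, each inverter succeeds with probability at most $2^{-n/4}$ for all large $n$. ∎

## A Prior work on separations and low-degree oracles

**Black-box separations.** The outline of our attack comes from [IR89, BM17]: normal form, heavy queries, and near-independence of the private views. Those analyses use the independence of distinct oracle entries. The guards and splices of Section 5 are what we add to handle linear dependencies.

**Beyond plain oracles.** The separation has been extended to certain uses of zero knowledge proofs [BKSY11] and of garbling [GHMM18]. Recent work treats quantum queries [LLLL26, CKT26]. None of these models gives the parties a low-degree extension.

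**Algebrization.** Barriers for class separations and circuit lower bounds appear in [AW09, IKK09, AB18, CHR25]. Aaronson and Wigderson also show that a form of the construction of zero knowledge proofs from one-way functions algebrizes. Their method of transferring communication lower bounds establishes hardness, but does not supply an eavesdropper.

**Random polynomials as oracles.** Chen, Chiesa and Spooner [CCS22] use random low-degree polynomials as oracles for succinct arguments. Chen et al. [CCG+23] give a query-efficient simulator for a random extension of a function, and Gur, O'Connor and Spooner [GOS24] make it time-efficient. Corollary 4.5 is a recursive version of the former.

**Prefixes and suffixes.** Joining prefixes to suffixes is familiar from learning multiplicity automata [BBB+00]. Sums of the form $\mathcal E$ in Lemma 5.1 also occur as tangent spaces of tensor-train manifolds [HRS12]. We know of no earlier use of them to preserve conditional independence.
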